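\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem*{example*}{Example}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ip}[1]{\left\langle #1 \right\rangle}
\newcommand{\avg}[1]{#1_{avg}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\re}{Re}
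\DeclareMathOperator{\im}{Im}

\title[Bounding the error of shadowing]
{Bounding the error of shadowing methods by the unstable dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shadowing methods miss a part of the linear response of a chaotic system,
called the unstable contribution.
Ni proved that this error has relative size $O(\sqrt{m/M})$ in mean square,
where $m$ is the unstable dimension and $M$ is the dimension of the system.
His theorem needs Gaussian objectives and perturbations,
and a uniform assumption on the decay of correlations.

We give a bound that needs neither.
On a mixing hyperbolic attractor, for every objective and every perturbation,
the error is at most $C\sqrt m$ times the asymptotic standard deviation of the objective,
times the $C^2$ norm of the perturbation.
The constant is explicit, holds in any norm on the phase space,
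and involves neither $M$ nor a rate of mixing.
In this generality the power of $m$ is optimal.

We deduce the $\sqrt{m/M}$ law without the decorrelation assumption,
and we show that this assumption fails for all random fields of full support.
We also compare the error with the true response,
and bound the total error of nonintrusive shadowing started from generic tangent vectors.
\end{abstract}

\maketitle

\section{Introduction}

The long-time average of an objective function on a hyperbolic attractor
is a differentiable function of the parameters of the system.
Its derivative, the linear response, was identified by Ruelle
\cite{Ruelle97,Ruelle03,Jiang}.
Ruelle's series is hard to sample, since its integrands grow exponentially.
Shadowing methods avoid this growth by following a bounded solution
of the tangent equation \cite{Wang}.
Their nonintrusive version \cite{NILSS} needs only about $m$ tangent solutions,
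where $m$ is the unstable dimension,
and it has been applied to three-dimensional turbulent flow \cite{NiJFM}.

The price is a bias.
Shadowing trajectories need not be typical for the perturbed system,
as shown by examples of Blonigan \cite{Blonigan}
and of Chandramoorthy and Wang \cite{CWnonphys}.
Ni \cite{Ni} identified the bias with the unstable contribution, $\delta\mu(\Phi)$,
in Ruelle's formula.
This term can now be computed by the fast response algorithm \cite{NiFast}
or within the space-split algorithm \cite{CWS3},
but both require second-order tangent equations.
So one would like to know beforehand how large it can be.

The closest earlier result is theorem~2 of \cite{Ni}.
It treats the gradient of the objective, $\Phi_u$, and the perturbation, $X$,
as independent random fields with standard Gaussian values in $\R^M$.
It further assumes that certain correlations decay,
uniformly over all samples, from the initial size $\rho(|\Phi_uX^+|)$,
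where $\rho$ is the SRB measure and $X^+$ is the unstable part of $X$.
The conclusion is that the relative error is $O(\sqrt{m/M})$ in mean square.
Later, \'Sliwiak and Wang \cite{SW} argued, with numerical evidence,
that the effect of the change of measure is negligible
for objectives suitably aligned with the unstable manifolds.
We know of no later improvement of Ni's bound.

That bound leaves two difficulties.
It says nothing about a given objective and a given perturbation.
Moreover, the decorrelation assumption is restrictive:
we shall see that it is false whenever the random fields have full support,
as the usual Gaussian fields with a finite correlation length do.

Our main result, theorem~\ref{t:main}, removes both assumptions.
For every smooth objective $\Phi$ and every smooth perturbation $\delta f$ of the map $f$,
\[
  |\delta\mu(\Phi)|\le C_*\,\sqrt m\;\sigma(\Phi)\,|\delta f|_L .
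\]
Here $\sigma(\Phi)$ is the standard deviation in the central limit theorem for $\Phi$,
and $|\cdot|_L$ is a weighted $C^2$ norm.
The constant $C_*$ is an explicit function of the hyperbolicity constants
and of bounds on $D^2f$ and $D^3f$.
Mixing enters only through $\sigma(\Phi)$,
the quantity that already gives the error bar of an ordinary simulation.
Averaging over random fields then yields the $\sqrt{m/M}$ law,
and it is enough for one of the two fields to be random.

The proof starts from two known ideas.
The first is to bound a response by a standard deviation
times the square root of a Fisher information;
for stochastic dynamics see Dupuis, Katsoulakis, Pantazis and Plech\'a\v c \cite{DKPP},
and Dechant and Sasa \cite{DS}.
The second is that, along a family of potentials with zero pressure,
the variance of the first derivative is given by the mean of the second derivative.
This identity underlies McMullen's pressure metric \cite{McMullen}.
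In our setting it turns the Fisher information
into a second derivative of a sum of Lyapunov exponents.
Such derivatives have been studied for other purposes \cite{Ruelle79,SVV}.
What we add is an estimate of this derivative, linear in $m$ and free of $M$,
and its consequences for shadowing.

We proceed as follows.
Section~\ref{s:prep} fixes notation and states the results that we quote.
Section~\ref{s:main} proves the deterministic bound.
Section~\ref{s:ratio} derives the $\sqrt{m/M}$ law,
compares the error with the true response, and shows sharpness on products of solenoids.
Section~\ref{s:nis} adds the errors due to a finite trajectory.

\section{Preparations}\label{s:prep}

\subsection{Hyperbolic attractors and their constants}
\hfill\vspace{0.1in}

Let $\cU\subset\R^M$ be bounded and open.
We study $u_{k+1}=f_\gamma(u_k)$,
where $f_\gamma$ is an embedding of a neighborhood of $\overline\cU$ into $\R^M$,
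jointly $C^\infty$ in $(u,\gamma)$.
Write $f=f_0$.
We assume that $f(\overline\cU)\subset\cU$,
and that $\cT=\bigcap_{n\ge0}f^n(\cU)$ is uniformly hyperbolic and topologically mixing.
Its SRB measure is $\rho$, which has support $\cT$.
The unstable and stable subspaces are $V^+$ and $V^-$,
the associated oblique projections are $P^+$ and $P^-$, and $m=\dim V^+\ge1$.
We write $f_*^n$ for the derivative of $f^n$ acting on vectors, and $u_n=f^n(u)$.

Both $\delta$ and a dot denote $\partial/\partial\gamma$ at $\gamma=0$.
The perturbation is
\[
  Y:=\delta f,\qquad\text{or equivalently}\qquad X:=Y\circ f^{-1}.
\]
The objective $\Phi$ is a smooth function with differential $\Phi_u$.
Its average under the SRB measure of $f_\gamma$ is $\avg\Phi$,
and the linear response is $\delta\avg\Phi$.

Fix any norm $|\cdot|$ on $\R^M$,
and use the same symbol for the induced norms of linear and multilinear maps.
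The Euclidean norm is $|\cdot|_2$ and the maximum norm is $|\cdot|_\infty$.
Choose $C_0\ge1$, $\lambda\in(0,1)$ and $L>0$ such that, on $\cT$ and for all $n\ge0$,
\begin{equation}\label{e:const}
  |f_*^nP^-|\le C_0\lambda^n,\qquad
  |f_*^{-n}P^+|\le C_0\lambda^n,\qquad
  |D^2f|\le L,\qquad |D^3f|\le L^2 .
\end{equation}
In the Euclidean notation of \cite{Ni} one may take $C_0=C_1/\sin\alpha$,
with $C_1$ the hyperbolicity constant and $\alpha$ the least angle between $V^+$ and $V^-$.
Define
\[
  G:=C_0\frac{1+\lambda}{1-\lambda},\qquad
  C_*:=\sqrt{10}\,G^{5/2}L,\qquad
  |Y|_L:=\max_{k=0,1,2}L^{-k}\sup_{\cT}|D^kY| .
\]
Thus $|Y|_L=|Y|$ for a constant field.

\subsection{Shadowing methods}
\hfill\vspace{0.1in}

We shall solve the tangent equation with two different sources,
so we recall the standard estimate for a general one.

\begin{lemma}\label{l:green}
For bounded $Z:\cT\to\R^M$, the equation $w\circ f=Df\,w+Z$
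has a unique bounded solution on $\cT$, and $\sup|w|\le G\sup|Z|$.
\end{lemma}

\begin{proof}
Regard $Z(u_k)$ as a vector at $u_{k+1}$. Then
\[
  w(u)=\sum_{n\ge0}f_*^nP^-Z(u_{-n-1})-\sum_{n\ge1}f_*^{-n}P^+Z(u_{n-1})
\]
is a solution, and \eqref{e:const} gives the bound.
If $w$ is a bounded solution with $Z=0$, then
$P^-w(u)=f_*^nP^-w(u_{-n})$ and $P^+w(u)=f_*^{-n}P^+w(u_n)$.
Both tend to zero as $n\to\infty$.
\end{proof}

The shadowing direction $v$ is the bounded solution for $Z=Y$.
Shadowing methods compute the shadowing contribution,
\[
  \delta^{sd}\avg\Phi:=\rho(\Phi_uv).
\]
Their systematic error is the unstable contribution \cite[section 3.1]{Ni},
\[
  \delta\mu(\Phi):=\delta\avg\Phi-\delta^{sd}\avg\Phi .
\]

\subsection{Linear response and pressure}
\hfill\vspace{0.1in}

H\"older functions on $\cT$ have exponentially decaying correlations \cite{Bowen}.
For such functions $g$ and $h$, put $S_Kg=\sum_{k=0}^{K-1}g\circ f^k$ and
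\[
  [g,h]:=\sum_{n\in\Z}\Cov_\rho(g\circ f^n,h)
  =\lim_{K\to\infty}\frac1K\Cov_\rho(S_Kg,S_Kh),
  \qquad \sigma(g):=[g,g]^{1/2}.
\]
The second expression shows that the form is symmetric and positive semidefinite.
It also shows that the form is unchanged when we add a coboundary
$\kappa\circ f-\kappa$, with $\kappa$ bounded, to an argument.
We write $g\simeq h$ when $g-h$ is such a coboundary.

We quote three classical facts.

\begin{itemize}
\item[(F1)] \cite[section 1]{Ruelle97}.
For small $\gamma$, the map $f_\gamma$ has a hyperbolic attractor $\cT_\gamma$,
and there is a homeomorphism $j_\gamma:\cT\to\cT_\gamma$ with $j_0=\mathrm{id}$ and
$f_\gamma\circ j_\gamma=j_\gamma\circ f$.
Let $V^+_\gamma$ be the unstable subspace of $f_\gamma$, and let
\[
  \varphi_\gamma:=\log\big|\det(Df_\gamma|V^+_\gamma)\big|\circ j_\gamma ,
\]
with determinants taken in the Euclidean volumes.
For some $\beta>0$, the maps $j_\gamma$, $V_\gamma^+\circ j_\gamma$ and $\varphi_\gamma$
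are $C^2$ functions of $\gamma$ with values in the spaces of $\beta$-H\"older maps on $\cT$.

\item[(F2)] \cite[chapter 4]{Bowen}.
On a hyperbolic attractor, minus the logarithm of the unstable Jacobian has zero pressure,
and its equilibrium state is the SRB measure.
So, if $\mathcal P$ is the pressure for $f|\cT$, then $\mathcal P(-\varphi_\gamma)=0$,
and $j_\gamma$ carries the equilibrium state of $-\varphi_\gamma$ to the SRB measure of $f_\gamma$.

\item[(F3)] \cite[chapters 5 and 7]{RuelleTF}, \cite[chapter 4]{PP}.
The pressure is real analytic on each H\"older space $C^\beta(\cT)$.
Its derivative at a potential is the equilibrium state of that potential, and
$D^2\mathcal P(-\varphi_0)(g,h)=[g,h]$.
\end{itemize}

Set $\psi:=\dot\varphi$.
Differentiating the conjugacy equation gives $\delta j\circ f=Df\,\delta j+Y$,
so $\delta j=v$ by lemma~\ref{l:green}. In particular $v$ is H\"older.
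By (F2) and (F3), $\avg\Phi=D\mathcal P(-\varphi_\gamma)(\Phi\circ j_\gamma)$.
Differentiating, as in \cite{Ruelle97}, we obtain
$\delta\avg\Phi=\rho(\Phi_uv)-[\Phi,\psi]$. Therefore
\begin{equation}\label{e:uc}
  \delta\mu(\Phi)=-[\Phi,\psi].
\end{equation}

\section{Bounding the unstable contribution}\label{s:main}

The function $\psi$ is a trace over $m$ directions.
Estimating \eqref{e:uc} term by term would therefore cost a factor $m$,
and also a rate of mixing.
We avoid both by expressing the variance of $\psi$ as a single average.

\subsection{The worst error is a derivative of Lyapunov exponents}
\hfill\vspace{0.1in}

Define
\[
  \chi(\gamma):=\rho(\varphi_\gamma),\qquad \cI:=\sigma(\psi)^2 .
\]
Thus $\chi(\gamma)$ is the sum of the positive Lyapunov exponents of $f_\gamma$
along the trajectories that shadow $\rho$-typical trajectories of $f$.
The number $\cI$ plays the role of the Fisher information, per step,
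of the equilibrium states in (F2).

\begin{theorem}[worst error over all objectives]\label{t:fisher}
We have $\dot\chi=0$ and $\ddot\chi=\cI$.
Moreover, $\sqrt{\cI}$ is the smallest constant $c\ge0$ such that
\[
  |\delta\mu(\Phi)|\le c\,\sigma(\Phi)\qquad\text{for all smooth }\Phi .
\]
\end{theorem}

\begin{remark*}
(1) The identity $\ddot\chi=\cI$ is the zero-pressure identity of \cite{McMullen},
applied to $-\varphi_\gamma$.
(2) It follows that shadowing is exact for all objectives if and only if $\ddot\chi=0$.
\end{remark*}

\begin{proof}
Differentiate $\mathcal P(-\varphi_\gamma)=0$ once and twice, using (F1) and (F3):
\[
  -\rho(\dot\varphi)=0,\qquad [\dot\varphi,\dot\varphi]-\rho(\ddot\varphi)=0 .
\]
These are the two identities.
By \eqref{e:uc} and Cauchy--Schwarz, the constant $c=\sqrt\cI$ is admissible.

Conversely, extend $\psi$ to a $\beta$-H\"older function on $\R^M$ and mollify it.
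This gives smooth $\Phi_n$ converging to $\psi$ in $C^{\beta/2}(\cT)$.
The form $[\cdot,\cdot]$ is continuous on that space by (F3).
Hence $\delta\mu(\Phi_n)\to-\cI$ and $\sigma(\Phi_n)\to\sqrt\cI$,
so every admissible $c$ satisfies $\cI\le c\sqrt\cI$.
\end{proof}

\subsection{Two derivatives of the unstable Jacobian}
\hfill\vspace{0.1in}

For $u\in\cT$, define the matrices
\[
  A_\gamma(u):=Df_\gamma(j_\gamma u),\qquad A:=A_0,\qquad
  N(u):=A(u)^{-1}P^+(u_1).
\]
The range of $N(u)$ is $V^+(u)$.
If a matrix $T$ has range in $V^+(u)$,
then $\tr^+T$ denotes the trace of its restriction to $V^+(u)$.
This restriction has $m$ eigenvalues, each of modulus at most $|T|$.
So, whichever norm we have chosen,
\begin{equation}\label{e:trace}
  |\tr^+T|\le m|T| .
\end{equation}

\begin{lemma}\label{l:jac}
We have $\psi\simeq\tr^+(N\dot A)$ and
\[
  \ddot\chi=\rho\Big(\tr^+\big(N\ddot A+2N\dot AB-(N\dot A)^2\big)\Big),
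\]
where
\[
  B(u):=\sum_{n\ge0}f_*^nP^-\,\dot A(u_{-n-1})\,f_*^{-n-1}P^+(u).
\]
\end{lemma}

\begin{remark*}
(1) The first derivative is known; see \cite{Ruelle03,Jiang}.
(2) Since $\dot A=D^2f(v,\cdot)+DY$, the class of $\psi$ modulo coboundaries
depends only on $Y$, and linearly.
Hence $\cI$ depends only on $Y$, and $\delta\mu(\Phi)$ is bilinear in $(\Phi,Y)$.
\end{remark*}

\begin{proof}
For small $\gamma$, the subspace $V^+_\gamma(j_\gamma u)$ is the graph of a linear map
$H_\gamma(u):V^+(u)\to V^-(u)$.
By (F1), $H_\gamma$ is $C^2$ in $\gamma$, uniformly in $u$, and $H_0=0$.
Define
\[
  E_\gamma(u):=P^+(u_1)A_\gamma(u)\big(I+H_\gamma(u)\big):\;V^+(u)\to V^+(u_1).
\]
Invariance of the unstable subspaces says that, on $V^+(u)$,
\begin{equation}\label{e:graph}
  A_\gamma(I+H_\gamma)=(I+H_\gamma\circ f)\,E_\gamma .
\end{equation}
Let $\kappa_\gamma(u)$ be the logarithm of the volume distortion of $I+H_\gamma(u)$.
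Taking determinants in \eqref{e:graph} gives
\[
  \varphi_\gamma=\log|\det E_\gamma|+\kappa_\gamma\circ f-\kappa_\gamma .
\]
In particular, $\chi(\gamma)=\rho(\log|\det E_\gamma|)$.

The maps $\dot H$ and $\ddot H$ take values in $V^-$, and $A$ preserves $V^-$.
So $P^+A\dot H=P^+A\ddot H=0$, and on $V^+$ we get
\[
  E_0^{-1}\dot E=N\dot A,\qquad E_0^{-1}\ddot E=N\ddot A+2N\dot A\dot H .
\]
The first two derivatives of $\log|\det E_\gamma|$ at zero are
\[
  \tr(E_0^{-1}\dot E)\qquad\text{and}\qquad
  \tr\big(E_0^{-1}\ddot E-(E_0^{-1}\dot E)^2\big).
\]
It remains to show that $\dot H=B$ on $V^+$.

Differentiate \eqref{e:graph} and take the stable component.
This gives $P^-\dot A+A\dot H=(\dot H\circ f)A$ on $V^+$.
Extending $\dot H$ by zero on $V^-$, we may write this as
\[
  \dot H\circ f=(P^-\dot A+A\dot H)N .
\]
Iterating $n$ times gives the first $n$ terms of $B(u)$, plus the remainder
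\[
  f_*^nP^-\dot H(u_{-n})f_*^{-n}P^+(u).
\]
By \eqref{e:const}, its norm is at most $C_0^2\lambda^{2n}\sup|\dot H|$, which tends to zero.
\end{proof}

\begin{lemma}\label{l:info}
For every smooth perturbation, $\;\cI\le10\,G^5L^2\,m\,|Y|_L^2$.
\end{lemma}

\begin{proof}
Since $\cI$ depends only on $Y$, we may take $f_\gamma=f+\gamma Y$.
Put $y=|Y|_L$, so that $|Y|\le y$, $|DY|\le Ly$ and $|D^2Y|\le L^2y$ on $\cT$.
Let $w$ be the second derivative of $j_\gamma$ at $\gamma=0$, which is bounded by (F1).
Differentiating $j_\gamma\circ f=f\circ j_\gamma+\gamma Y\circ j_\gamma$ twice gives
\[
  w\circ f=Df\,w+D^2f(v,v)+2DY\,v .
\]
Apply lemma~\ref{l:green} to $v$ and then to $w$, and use $G\ge1$:
\[
  |v|\le Gy,\qquad |w|\le G\,(LG^2y^2+2LGy^2)\le3G^3Ly^2 .
\]
Next, $A_\gamma=Df\circ j_\gamma+\gamma\,DY\circ j_\gamma$, so
\[
  \dot A=D^2f(v,\cdot)+DY,\qquad
  \ddot A=D^3f(v,v,\cdot)+D^2f(w,\cdot)+2D^2Y(v,\cdot).
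\]
Therefore
\begin{equation}\label{e:Abounds}
  |\dot A|\le2GLy,\qquad
  |\ddot A|\le(G^2+3G^3+2G)L^2y^2\le6G^3L^2y^2 .
\end{equation}

By \eqref{e:const},
\[
  |N|\le C_0\lambda\le G,\qquad
  |B|\le\frac{C_0^2\lambda}{1-\lambda^2}\sup|\dot A| .
\]
Theorem~\ref{t:fisher}, lemma~\ref{l:jac} and \eqref{e:trace} now give
\[
  \frac{\cI}m\le G\sup|\ddot A|
  +\Big(\frac{2C_0^3\lambda^2}{1-\lambda^2}+C_0^2\lambda^2\Big)\sup|\dot A|^2 .
\]
The bracket is at most $3C_0^3\lambda^2/(1-\lambda^2)$.
This is at most $G^3$, because $3\lambda^2\le(1+\lambda)^3$ and $1-\lambda^2\ge(1-\lambda)^3$.
Substituting \eqref{e:Abounds}, we get
$\cI/m\le(6G^4+4G^5)L^2y^2\le10G^5L^2y^2$.
\end{proof}

\subsection{The deterministic bound}
\hfill\vspace{0.1in}

\begin{theorem}[error of shadowing]\label{t:main}
Let $\cT$ be a mixing hyperbolic attractor of unstable dimension $m$,
and let \eqref{e:const} hold in some norm on $\R^M$.
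Then, for every smooth objective $\Phi$ and every smooth perturbation $Y=\delta f$,
\[
  \big|\delta\avg\Phi-\delta^{sd}\avg\Phi\big|
  \le C_*\sqrt m\;\sigma(\Phi)\,|Y|_L,
  \qquad
  C_*=\sqrt{10}\,\Big(C_0\frac{1+\lambda}{1-\lambda}\Big)^{5/2}L .
\]
\end{theorem}

\begin{remark*}
(1) The constant does not depend on $M$, on a rate of mixing,
on H\"older norms of the splitting, or on the norm of $Df^{-1}$ along $V^-$.
The last of these is huge for discretized dissipative equations.
(2) The freedom to choose the norm matters.
For a system made of many similar sites, a perturbation acting on every site
has size of order one in $|\cdot|_\infty$, but of order $\sqrt M$ in $|\cdot|_2$.
(3) In section~\ref{s:example} we show that $\sqrt m$ is attained in the maximum norm,
and that $\sigma(\Phi)$ cannot be replaced by bounds on the derivatives of $\Phi$.
We do not claim that the power of $G$ is optimal,
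or that $\sqrt m$ is attained when only the Euclidean norm is allowed.
\end{remark*}

\begin{proof}
Theorem~\ref{t:fisher} gives $|\delta\mu(\Phi)|\le\sigma(\Phi)\sqrt\cI$,
and lemma~\ref{l:info} gives $\sqrt\cI\le C_*\sqrt m\,|Y|_L$.
\end{proof}

\section{The ratio of unstable dimensions}\label{s:ratio}

In this section $\Phi$ and $Y$ are independent random elements of $C^2(\overline\cU)$,
with smooth samples. Either of them may be deterministic.
For a scalar random variable $Z$ we write $\|Z\|=(\E Z^2)^{1/2}$.
If $Z$ also depends on $u$, the expectation includes an average over $\rho$.

\subsection{Statistical assumptions}
\hfill\vspace{0.1in}

Theorem~2 of \cite{Ni} makes the following two assumptions.
\begin{itemize}
\item[(N1)] The independent fields $X$ and $\Phi_u$ have law $\N(0,I_M)$ at every point.
\item[(N2)] There are constants $C_2\ge1$ and $\kappa_2\in(0,1)$ such that,
for almost all samples and all $n\ge0$,
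\[
  \big|\rho\big(D(\Phi\circ f^n)X^+\big)\big|\le C_2\kappa_2^n\,\rho(|\Phi_uX^+|),
  \qquad X^+:=P^+X .
\]
\end{itemize}
In \cite{Ni} the left side is written as $|\rho((\Phi\circ f^n)\diverg^+_\sigma X^+)|$,
which is the same number, by integration by parts on unstable manifolds.
Under (N1) we have $\|\Phi_uX\|=\sqrt M$, and Ni's theorem states that
\begin{equation}\label{e:ni}
  \frac{\|\delta\mu(\Phi)\|}{\|\Phi_uX\|}
  \le\frac1{\sin\alpha}\Big(\frac{C_1}{1-\lambda}+\frac{C_2\kappa_2}{1-\kappa_2}\Big)\sqrt{\frac mM}.
\end{equation}

We say that the law of $(\Phi,X)$ has full support if, for all smooth $\Phi'$ and $X'$,
the pair $(\Phi_u,X)$ has positive probability
of lying in any given uniform neighborhood of $(\Phi'_u,X')$ on $\cT$.

\begin{lemma}\label{l:fail}
If the law of $(\Phi,X)$ has full support, then \textnormal{(N2)} is false.
\end{lemma}

\begin{remark*}
For example, let $\Phi$ and the components of $X$ be independent centered Gaussian fields
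with covariance $k(u,u')=\exp(-|u-u'|_2^2/2)$.
They satisfy (N1).
The Cameron--Martin space of $k$ contains every polynomial times $\exp(-|u|_2^2/2)$,
so it is $C^1$-dense on bounded sets, and the law has full support.
Thus \eqref{e:ni} does not apply to these fields, on any attractor.
\end{remark*}

\begin{proof}
Choose $p\in\cT$ with $f(p)\ne p$, and a nonzero $e\in V^+(p)$.
Let $\Phi'$ vanish near $p$ and satisfy $\Phi'_u(f(p))f_*e=1$.
Let $X'=b\,e$, where $b\ge0$ is smooth, positive at $p$,
and supported in a small ball around $p$.
If the ball is small enough, then $\Phi'_uP^+X'\equiv0$,
while $D(\Phi'\circ f)P^+X'$ is nonnegative on $\cT$ and positive at $p$.
Since $p$ is in the support of $\rho$,
the inequality in (N2) fails strictly for $(\Phi',X')$ and $n=1$, whatever the constants.
Both sides are continuous in $(\Phi_u,X)$ for the uniform norm.
So the inequality also fails with positive probability.
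\end{proof}

We replace (N2) by a condition on second moments at single points.

\begin{assumption}\label{a:moment}
For every $u\in\cT$, every linear functional $e$ of norm one, and all unit vectors $a$ and $b$,
\[
  \|e\,Y(u)\|\le1,\qquad \|e\,DY(u)a\|\le L,\qquad \|e\,D^2Y(u)(a,b)\|\le L^2 .
\]
\end{assumption}

\begin{remark*}
(1) In the Euclidean norm, the first inequality follows from (N1).
Since we may enlarge $L$ in \eqref{e:const},
the other two only ask that the field be smooth in mean square.
Some such condition is necessary; see section~\ref{s:example}.
(2) The assumption holds for a constant standard Gaussian field.
It also holds for the field $X$ in the previous remark, once $L\ge2\Lambda$,
where $\Lambda=\sup_\cT|Df|_2\ge1$.
Indeed, by the chain rule the last two moments are at most $\Lambda$ and $\sqrt3\Lambda^2+L$.
\end{remark*}

\subsection{Averaging the bound}
\hfill\vspace{0.1in}

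Under (N1) the perturbation has Euclidean length about $\sqrt M$,
so we cannot simply average the Euclidean form of theorem~\ref{t:main}.
We use duality instead. Define
\[
  s(\Phi):=\sup\big\{\|[\Phi,g]\|:\ g\text{ deterministic and H\"older},\ \sigma(g)\le1\big\}.
\]
By Cauchy--Schwarz, $s(\Phi)\le\|\sigma(\Phi)\|$.

\begin{theorem}[mean-square error]\label{t:random}
Fix any norm on $\R^M$.
\begin{itemize}
\item[(a)] Under assumption~\ref{a:moment},
$\;\|\delta\mu(\Phi)\|\le C_*\sqrt m\,\|\sigma(\Phi)\|$.
\item[(b)] For any law of $Y$,
$\;\|\delta\mu(\Phi)\|\le C_*\sqrt m\,s(\Phi)\,\big\|\,|Y|_L\big\|$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) By independence it suffices to treat a fixed $\Phi$.
Put $c=C_*\sqrt m\,\sigma(\Phi)$.
By theorem~\ref{t:main}, the linear functional $\ell(Y)=\delta\mu(\Phi)$ satisfies
$|\ell(Y)|\le c|Y|_L$ on smooth fields.
It extends, with the same bound, to the closure of the smooth fields in $C^2(\overline\cU)$,
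which is a separable Banach space.

Fix $R>0$. Let $Z=\ell(Y)$ if $Y$ has $C^2(\overline\cU)$ norm at most $R$,
and let $Z=0$ otherwise.
The field $ZY$ is bounded in that Banach space, so it has a Bochner mean $\overline Y=\E(ZY)$, and
\[
  \ell(\overline Y)=\E\big(Z\,\ell(Y)\big)=\|Z\|^2 .
\]
For $k=0,1,2$, a functional $e$ of norm one and unit vectors $a_i$,
assumption~\ref{a:moment} gives
\[
  |e\,D^k\overline Y(u)(a_1,\dots,a_k)|
  \le\|Z\|\,\|e\,D^kY(u)(a_1,\dots,a_k)\|\le L^k\|Z\| .
\]
Thus $|\overline Y|_L\le\|Z\|$, and so $\|Z\|^2\le c\|Z\|$.
Letting $R\to\infty$ gives $\|\ell(Y)\|\le c$.

(b) For fixed $Y$, equation~\eqref{e:uc} and the definition of $s$ give
$\|\delta\mu(\Phi)\|\le s(\Phi)\sqrt\cI$.
Apply lemma~\ref{l:info}, square, and average over $Y$.
\end{proof}

The basic example of (N1) in \cite{Ni} is what we call the \emph{constant model}:
$\Phi(u)=\ip{\phi,u}$ and $X=Y=x$, with $\phi$ and $x$ independent standard Gaussian vectors.
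Let $\Sigma_{ik}=[u^i,u^k]$ be the asymptotic covariance matrix of the coordinates of the state.
Write $C_{*,2}$ and $C_{*,\infty}$ for the constant $C_*$ in the Euclidean and maximum norms.

\begin{corollary}[the $\sqrt{m/M}$ law]\label{c:ratio}
Under \textnormal{(N1)} and assumption~\ref{a:moment} in the Euclidean norm,
\[
  \frac{\|\delta\mu(\Phi)\|}{\|\Phi_uX\|}\le C_{*,2}\,\|\sigma(\Phi)\|\sqrt{\frac mM}.
\]
In the constant model, with no further assumption,
\[
  \frac{\|\delta\mu(\Phi)\|}{\|\Phi_uX\|}
  \le\min\Big(C_{*,2}\sqrt{\tr\Sigma},\;C_{*,\infty}\sqrt{|\Sigma|_2}\Big)\sqrt{\frac mM}.
\]
\end{corollary}

\begin{remark*}
(1) The factor $\|\sigma(\Phi)\|$ is controlled by the size of the attractor,
not by the ambient dimension.
Let $R^2=\rho(|u-\rho(u)|_2^2)$, and let $\tau=\E\sigma(\Phi)^2/\E\Var_\rho(\Phi)$
be the integrated autocorrelation time of the objective.
If (N1) holds on the convex hull of $\cT$, then $\|\Phi(u)-\Phi(u')\|\le|u-u'|_2$.
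Averaging the square over $\rho\times\rho$ gives $\E\Var_\rho(\Phi)\le R^2$.
So the constant in the first inequality is at most $\sqrt{10\tau}\,G^{5/2}LR$.

(2) For a system of many similar sites, $\tr\Sigma$ grows with the number of sites.
The bound with the largest eigenvalue $|\Sigma|_2$ is then the useful one.

(3) The constants here and in \eqref{e:ni} are of different kinds.
In the cases where (N2) does hold, we do not claim that ours are always smaller.

(4) One random field is enough.
Theorem~\ref{t:random}(a) applies to a fixed objective.
Part (b), in the maximum norm, gives the $\sqrt{m/M}$ law for a Gaussian linear objective
and any fixed perturbation with $|Y|_L$ of order one and $\rho(|X|_2^2)$ of order $M$.
\end{remark*}

\begin{proof}
The first inequality is theorem~\ref{t:random}(a) divided by $\sqrt M$.
The constant model satisfies its hypotheses, and there $\|\sigma(\Phi)\|^2=\tr\Sigma$.

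For the remaining bound, let $\sigma(g)\le1$ and put $c_i=[u^i,g]$. Then
\[
  \|[\Phi,g]\|^2=|c|_2^2=[\ip{c,u},g]\le(c^T\Sigma c)^{1/2}\le|\Sigma|_2^{1/2}|c|_2 .
\]
Hence $s(\Phi)^2\le|\Sigma|_2$.
By bilinearity, $\delta\mu(\Phi)=\phi^TUx$ for a fixed matrix $U$.
Its mean square is $\sum_{i,k}U_{ik}^2$,
and this does not change if we replace $x$ by a vector of independent uniform signs.
Such a vector has maximum norm one, so theorem~\ref{t:random}(b) completes the proof.
\end{proof}

\subsection{Comparison with the true response}
\hfill\vspace{0.1in}

In \cite{Ni} the denominator $\|\Phi_uX\|$ serves as an estimate of the size of the response.
For the constant model we can justify this. Let
\[
  d:=\rho\big(\tr(A^TA-I)_+\big),
\]
where $A=Df$ and $(\cdot)_+$ is the positive part of a symmetric matrix.
If $Df$ has at most $m'$ singular values above one at each point,
then $d\le m'\sup_\cT|Df|_2^2$.

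\begin{theorem}[true relative error]\label{t:true}
Consider the constant model, and compute $G$ in the Euclidean norm.
Let $\varepsilon$ be the right side of the second inequality in corollary~\ref{c:ratio}.
If $G^2d\le M/2$ and $\varepsilon\le1/8$, then
\[
  \|\delta\avg\Phi\|\ge\frac{\sqrt M}8,\qquad
  \frac{\|\delta\avg\Phi-\delta^{sd}\avg\Phi\|}{\|\delta\avg\Phi\|}\le8\varepsilon .
\]
\end{theorem}

\begin{proof}
By lemma~\ref{l:green}, $v(u)=\cG(u)x$ for a matrix $\cG(u)$ with $|\cG(u)|_2\le G$.
Put $S=\rho(\cG)$, so that $\delta^{sd}\avg\Phi=\phi^TSx$.
Take squared Euclidean norms in $v\circ f-x=Av$, and integrate.
Since $\rho$ is invariant,
\[
  2\ip{Sx,x}=|x|_2^2-\rho\big(\ip{(A^TA-I)v,v}\big).
\]
Summing over an orthonormal basis of vectors $x$ gives
\[
  2\tr S=M-\rho\big(\tr(\cG^T(A^TA-I)\cG)\big)\ge M-G^2d\ge M/2 .
\]
Therefore
\[
  \|\delta^{sd}\avg\Phi\|=\Big(\sum_{i,k}S_{ik}^2\Big)^{1/2}
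  \ge\frac{\tr S}{\sqrt M}\ge\frac{\sqrt M}4 .
\]
Corollary~\ref{c:ratio} gives $\|\delta\mu(\Phi)\|\le\varepsilon\sqrt M\le\sqrt M/8$.
Both claims follow from the triangle inequality.
\end{proof}

\subsection{Sharpness}\label{s:example}
\hfill\vspace{0.1in}

One family of examples shows that our rates are attained,
and that the two new ingredients of the bound are needed.

\begin{example*}[products of solenoids]
Write points of $\R^4=\C^2$ as $(z,w)$ with $z=re^{i\theta}$.
On the region $|r-1|<1/2$, $|w|<2$, define
\[
  F(z,w):=\Big(\big(1+\tfrac{r-1}4\big)e^{2i\theta},\ \tfrac w4+e^{i\theta}\Big).
\]
Its attractor is the Smale solenoid in $\{r=1\}$.
It is mixing and hyperbolic, with one unstable direction,
and $\theta$ is uniformly distributed under the SRB measure.
For $\xi,\zeta\in\C$ and $q\in\{1,2,4,8,\dots\}$, take
\[
  X=(\xi e^{i(1-q)\theta},0),\qquad \Phi=\re(\bar\zeta z),\qquad F_\gamma=F+\gamma X\circ F .
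\]

We first compute $\psi$.
The angle of $F_\gamma$ is $2\theta+\gamma\,d\theta(X)\circ F+O(\gamma^2)$,
and on $\{r=1\}$ we have $d\theta(X)=h(\theta):=\im(\xi e^{-iq\theta})$.
Measure unstable vectors by $|d\theta|$; this changes $\varphi_\gamma$ by a coboundary.
At $\gamma=0$ these vectors are tangent to $\{r=1\}$.
So the expansion factor of $F_\gamma$ at $j_\gamma u$ is $2+2\gamma h'(2\theta)+o(\gamma)$.
Since $g\circ F\simeq g$ for every bounded $g$, and $q$ is a power of two,
\[
  \psi\simeq h'(2\theta)=-q\re(\xi e^{-2iq\theta})\simeq-q\re(\xi e^{-i\theta}).
\]
First harmonics of $\theta$ are uncorrelated at different times.
Hence \eqref{e:uc} gives
\begin{equation}\label{e:sol}
  \delta\mu(\Phi)=\frac q2\re(\bar\zeta\xi),\qquad \sigma(\Phi)^2=\frac{|\zeta|^2}2 .
\end{equation}

Now fix $m\ge1$ and $M\ge4m$.
Let $f$ be the product of $m$ copies of $F$ with the contraction $u\mapsto u/4$ of $\R^{M-4m}$.
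All its derivatives are block diagonal.
So $C_0$, $\lambda$ and $L$ can be chosen independently of $m$ and $M$,
in the maximum norm and in the Euclidean norm.
The factors are independent under $\rho$, and $\psi$ is additive over the factors.

\smallskip
(1) \emph{The factor $\sqrt m$ is attained.}
Take $q=\xi=\zeta=1$ in each solenoid, and let $\Phi$ be the sum of the $m$ objectives.
In the maximum norm $|Y|_L=1$.
By \eqref{e:sol}, $\sigma(\Phi)^2=m/2$ and
\[
  \delta\mu(\Phi)=\frac m2=\sqrt{\frac m2}\;\sigma(\Phi)\,|Y|_L .
\]
So theorem~\ref{t:main} is attained up to a constant independent of $m$ and $M$.

\smallskip
(2) \emph{The rate $\sqrt{m/M}$ is attained.}
In the constant model, \eqref{e:sol} with $q=1$ shows that the matrix $U$
has $2m$ diagonal entries equal to $1/2$. Hence
\[
  \frac{\|\delta\mu(\Phi)\|}{\|\Phi_uX\|}\ge\sqrt{\frac m{2M}} .
\]
The matrix $\Sigma$ consists of $m$ equal diagonal blocks and zeros,
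so $|\Sigma|_2$ does not depend on $m$ or $M$.
Thus corollary~\ref{c:ratio} gives a matching upper bound.
Also $d$ is proportional to $m$, so theorem~\ref{t:true} applies whenever $m/M$ is small enough.

\smallskip
(3) \emph{Assumption \textnormal{(N1)} alone gives no bound.}
Let $m=1$. In the constant model, multiply the $z$-component of $X$ by $e^{i(1-q)\theta}$.
This is a rotation at each point, so (N1) still holds on $\cU$.
But \eqref{e:sol} gives $\|\delta\mu(\Phi)\|\ge q/\sqrt2$,
which is unbounded although $f$ and the law of $\Phi$ are fixed.

\smallskip
(4) \emph{Derivatives of $\Phi$ cannot replace $\sigma(\Phi)$.}
For a single solenoid with $\xi=\zeta=1$, consider the enlarged family
$u\mapsto qF_{\gamma/q}(u/q)$, still with the objective $\re z$.
Its perturbation is $X\circ F(u/q)$.
As $q\to\infty$, the constants in \eqref{e:const}, the norm $|Y|_L$,
and all derivatives of $\Phi$ can be kept bounded.
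Yet $\delta\mu(\Phi)=q/2$, in step with $\sigma(\Phi)=q/\sqrt2$.
\qed
\end{example*}

\section{Total error of nonintrusive shadowing}\label{s:nis}

We return to fixed $\Phi$ and $Y$.
Choose $u_0\in\cT$ and an $m$-dimensional subspace $W\subset\R^M$.
Consider the solutions of
\[
  v_{k+1}=f_*v_k+Y(u_k),\qquad v_0\in W .
\]
Nonintrusive shadowing \cite{NILSS} finds the solution $v^N$
that minimizes $\sum_{k=0}^{K-1}|v_k|_2^2$, and returns
\[
  \mathcal S_K:=\frac1K\sum_{k=0}^{K-1}\Phi_u(u_k)v_k^N .
\]
The analysis in \cite{Ni} assumes $W=V^+(u_0)$.
We adapt its comparison with a pivot solution to any $W$ transverse to $V^-(u_0)$.
The span of $m$ independent Gaussian vectors is transverse with probability one.

\begin{lemma}\label{l:nis}
If $W\oplus V^-(u_0)=\R^M$, then $\sum_{k=0}^{K-1}|v^N_k-v(u_k)|_2$ is bounded uniformly in $K$.
\end{lemma}

\begin{proof}
In this proof all norms and constants are Euclidean.
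Let $v^P$ be the solution with $v^P_0\in W$ and $v^P_0-v(u_0)\in V^-(u_0)$.
The difference $v^P_k-v(u_k)$ is a stable homogeneous solution.
So it is summable over $k\ge0$, and $b:=\sup_{k\ge0}|v^P_k|$ is finite.

Put $e=v^P-v^N$. This is a homogeneous solution with $e_0\in W$.
All sums below run over $0\le k<K$.
Minimality of $v^N$ gives $\sum\ip{v^N_k,e_k}=0$, and therefore
\[
  \sum|e_k|^2=\sum\ip{v^P_k,e_k}\le b\sum|e_k| .
\]
By transversality there is $\eta$ such that $|P^-a|\le\eta|P^+a|$ for all $a\in W$.
Then \eqref{e:const} gives
\[
  |P^+e_k|\le C_0\lambda^{K-1-k}|e_{K-1}|,\qquad
  |P^-e_k|\le C_0\eta|P^+e_0|\le C_0^2\eta\lambda^{K-1}|e_{K-1}| .
\]
Hence $\sum|e_k|\le c|e_{K-1}|$, with $c=(C_0+C_0^2\eta)/(1-\lambda)$. It follows that
\[
  \Big(\sum|e_k|\Big)^2\le c^2\sum|e_k|^2\le c^2b\sum|e_k| .
\]
So $\sum|e_k|\le c^2b$, and the lemma follows.
\end{proof}

Define the sampling error by $\tilde e^S_K:=\rho(\Phi_uv)-K^{-1}S_K(\Phi_uv)$.

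\begin{theorem}[total error]\label{t:total}
For every $u_0\in\cT$ and every $W$ with $W\oplus V^-(u_0)=\R^M$,
\[
  |\delta\avg\Phi-\mathcal S_K|
  \le C_*\sqrt m\,\sigma(\Phi)|Y|_L+|\tilde e^S_K(u_0)|+O(K^{-1}).
\]
Moreover, $\tilde e^S_K\to0$ almost everywhere for $\rho$, and
\[
  \rho\big((\tilde e^S_K)^2\big)=\frac{\sigma(\Phi_uv)^2}K+O(K^{-2}).
\]
\end{theorem}

\begin{remark*}
The corresponding theorem of \cite{Ni} uses (N1), (N2),
and a third assumption that makes the constant in the sampling error explicit.
We use none of them.
In exchange, our $O(\cdot)$ constants depend on $f$, $\Phi$ and $Y$,
and the first one also on $u_0$ and $W$.
The term that survives as $K\to\infty$ is explicit.
\end{remark*}

\begin{proof}
By definition,
\[
  \delta\avg\Phi-\mathcal S_K=\delta\mu(\Phi)+\tilde e^S_K(u_0)
  +\frac1K\sum_{k=0}^{K-1}\Phi_u(u_k)\big(v(u_k)-v^N_k\big).
\]
Theorem~\ref{t:main} bounds the first term, and lemma~\ref{l:nis} bounds the last.
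Birkhoff's theorem gives $\tilde e^S_K\to0$.
Finally, $\Phi_uv$ is H\"older, so its autocovariances $c_n$ decay exponentially, and
\[
  K^2\rho\big((\tilde e^S_K)^2\big)=\sum_{|n|<K}(K-|n|)c_n=K\sigma(\Phi_uv)^2+O(1).\qedhere
\]
\end{proof}

\section{Conclusions}

On a mixing hyperbolic attractor, the bias of shadowing is at most $C_*\sqrt m$
asymptotic standard deviations of the objective, per unit of perturbation.
This holds for each objective and each perturbation,
and it yields the $\sqrt{m/M}$ law without any assumed rate of decorrelation.
Shadowing is therefore reliable when the computed derivative
is large compared with $C_*\sqrt m\,\sigma(\Phi)|Y|_L$.
The constant $C_*$ is a worst-case one.
By theorem~\ref{t:fisher}, the best error bar proportional to $\sigma(\Phi)$
is $\sigma(\Phi)\sqrt{\ddot\chi}$,
and lemma~\ref{l:jac} expresses $\ddot\chi$ as one ergodic average.
We have not treated flows or nonuniformly hyperbolic systems.

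\end{document}
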